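\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tower}{\textnormal{\textsc{Tower}}}
\DeclareMathOperator{\tow}{tow}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\title{The Word Problem for Exponential Rings and Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The description of free exponential rings given by van den Dries in 1984 solves their word problem. Here we solve the word problem for all finitely presented exponential rings, uniformly in the presentation, and show that the uniform problem is \Tower-complete. We also give an algorithm that decides whether a finite system of exponential equations and inequations, possibly involving partial derivatives, has a solution in some exponential field of characteristic zero. It follows that Hilbert's tenth problem is decidable in some existentially closed exponential field. No transcendence conjecture is used.
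\end{abstract}

\section{Introduction}

In \cite{vdD}, van den Dries described the ring of exponential polynomials as an increasing union of group rings; see also Macintyre \cite{Mac}. This gives normal forms, so one can decide whether an equation follows from the laws of exponentiation alone.

The problem changes when finitely many equations are added as hypotheses. For ordinary polynomials it is then solved by elimination theory, but two basic supports of that theory are missing here. Exponential ideals do not satisfy the ascending chain condition (see \cite{DFT}), and exponential fields have no model companion, as Haykazyan and Kirby proved in \cite{HK}. Moreover, solvability in the complex exponential field is undecidable, because $\Z$ is existentially definable there (see \cite{KMO}).

We prove two theorems. Write $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$.

\begin{theorem}\label{rings}
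There is an algorithm which, given exponential terms $p_1,\dots,p_r,q$ of total length $s$, decides whether
\[ p_1=\dots=p_r=0\ \Longrightarrow\ q=0 \]
holds in every exponential ring. It runs in time $\tow(O(s))$. The problem is \Tower-complete, so it cannot be solved in elementary time.
\end{theorem}

\begin{theorem}\label{fields}
There is an algorithm which, given $k\geq0$ and a finite system of equations and inequations in $+,-,\cdot,E,\delta_1,\dots,\delta_k$, decides whether it has a solution in some exponential field of characteristic $0$ with $k$ commuting derivations.
\end{theorem}

Theorem \ref{rings} is the uniform word problem for finitely presented exponential rings. Equivalently, it is the membership problem for finitely generated exponential ideals. To our knowledge, neither decision problem had been settled. The closest earlier work is structural: Kirby \cite{Kirby} studies finitely presented extensions of exponential fields, and Haykazyan and Kirby \cite{HK} characterize the existentially closed exponential fields by means of additively free varieties. Our results concern all models of the exponential law, and make no claim about the complex exponential function itself.

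\begin{defn}
An \emph{exponential ring}, or \emph{E-ring}, is a commutative ring $R$ with $1$ and a homomorphism $E:(R,+)\to R^\times$. Zero divisors, additive torsion and the zero ring are allowed.

A \emph{partial E-ring} is a commutative ring $R$ with an additive subgroup $D$ and a homomorphism $E:D\to R^\times$.

An \emph{E-field with $k$ derivations} is an E-ring which is a field, together with commuting derivations $\delta_1,\dots,\delta_k$ satisfying $\delta_jE(a)=E(a)\delta_ja$.
\end{defn}

\emph{Exponential terms} are built from variables, $0$ and $1$ by $+,-,\cdot$ and $E$. For $m\in\Z^n$ we write $m\cdot z=\sum m_iz_i$ and $w^m=\prod w_i^{m_i}$. A \emph{lattice} is any subgroup of $\Z^n$. A bound is \emph{elementary} if it is a tower of exponentials of fixed height. Following \cite{Schmitz}, \Tower\ is the class of problems solvable in time $\tow(f(s))$ with $f$ elementary, and hardness refers to many-one reductions computable in elementary time.

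The proof has the following steps.

\begin{enumerate}
\item We attach an ordinary finitely presented ring $A_L$ to the given terms and to each lattice $L$ of linear relations among their exponents.
\item We show that one lattice $L_\infty$ accounts for all consequences of the hypotheses that involve only these terms.
\item We compute $L_\infty$.
\item We prove the lower bound by simulating counter machines.
\item For fields, we replace the single lattice by a finite tree of lattices.
\end{enumerate}

The first step is the usual translation of nested exponential equations into polynomial ones, in the form used by Shkop \cite[\S2]{Shkop}. Alternating polynomial algebra with a search for linear relations among exponents is an idea familiar from Richardson's zero test \cite{Rich}.

\section{Constructing $A_L$}\label{construct}

Fix terms $p_1,\dots,p_r,q$ in variables $\bar x$. Let $E(t_1),\dots,E(t_n)$ be all their distinct subterms that begin with $E$. Introduce variables $z_i,w_i$ for $1\leq i\leq n$. For each subterm $t$, let $t^*\in\Z[\bar x,w]$ be obtained by replacing each outermost occurrence of an $E(t_i)$ by $w_i$. Put
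\[
A=\Z[\bar x,z,w,w^{-1}]\big/\big(z_1-t_1^*,\dots,z_n-t_n^*,\ p_1^*,\dots,p_r^*\big).
\]
A \emph{solution} means a tuple $\bar a$ in an E-ring at which all the $p_j$ vanish.

\begin{lemma}\label{translate}
Let $R$ be an E-ring. The solutions $\bar a$ in $R$ correspond, by $\bar a=\varphi(\bar x)$, to the ring homomorphisms $\varphi:A\to R$ with $\varphi(w_i)=E(\varphi(z_i))$ for all $i$. Under this correspondence $\varphi(t^*)=t(\bar a)$ for every subterm $t$.
\end{lemma}

\begin{proof}
Given a solution, send $\bar x,z_i,w_i$ to $\bar a,t_i(\bar a),E(t_i(\bar a))$. This sends each $t^*$ to $t(\bar a)$, so it respects the relations of $A$.

Conversely, given $\varphi$, we prove $\varphi(t^*)=t(\bar a)$ by induction on $t$. The only case to check is $t=E(t_i)$, where
\[ \varphi(w_i)=E(\varphi(z_i))=E(\varphi(t_i^*))=E(t_i(\bar a)). \]
In particular $p_j(\bar a)=0$ for all $j$.
\end{proof}

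\begin{defn}
For a lattice $L\subseteq\Z^n$, put
\[
A_L=A/(m\cdot z,\ w^m-1 : m\in L),\qquad
L'=\{m\in\Z^n : m\cdot z=0\text{ in }A_L\}.
\]
Thus $L'$ is a lattice containing $L$. We call $L$ \emph{closed} if $L'=L$.
\end{defn}

In the definition of $A_L$ it is enough to let $m$ run over generators of $L$. Define $L_0=0$ and $L_{j+1}=L_j'$. An ascending chain of subgroups of $\Z^n$ is eventually constant, so this chain ends in a closed lattice $L_\infty$.

\begin{example}
Consider the equations
\[ x=2y,\qquad E(y)=3,\qquad u=E(x)v,\qquad E(v)=1, \]
and let $q=E(u)-1$. The only linear relations among $x,y,u,v$ in $A$ are the multiples of $x-2y$. In $A_{L_1}$, the variable standing for $E(x)$ equals $9$. This creates the new relation $u=9v$, and then $q^*=0$ in $A_{L_2}$. Values found in one round can thus become exponents in the next.
\end{example}

\begin{prop}\label{necessary}
The homomorphism $\varphi$ attached to any solution factors through $A_{L_\infty}$.
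\end{prop}

\begin{proof}
Let $M=\{m:\varphi(m\cdot z)=0\}$. For $m\in M$ we have $\varphi(w^m)=E(0)=1$. Hence, whenever $L\subseteq M$, the map $\varphi$ factors through $A_L$, and therefore $L'\subseteq M$. By induction $L_\infty\subseteq M$.
\end{proof}

\section{Closed Lattices and Free Extensions}

We next show that nothing beyond $A_{L_\infty}$ is forced. We use the group ring construction of \cite{vdD,Mac,Kirby}. We include the proof because we need it in the presence of torsion, and when the domain of $E$ is not a direct summand.

\begin{lemma}\label{extend}
Every partial E-ring embeds in an E-ring, compatibly with its partial exponential.
\end{lemma}

\begin{proof}
Let $(R,D,E)$ be a partial E-ring. Write $\Z[R]$ for the group ring of the additive group of $R$, with basis elements $[a]$. The map $E$ makes $R$ an algebra over the subring $\Z[D]$. Put
\[ R_1=R\otimes_{\Z[D]}\Z[R]. \]
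Choose representatives for $R/D$, including $0$. They form a basis of $\Z[R]$ over $\Z[D]$. Thus $R_1$ is a free $R$-module with a basis containing $1$, and $R\to R_1$ is injective.

Define $E_1(a)=1\otimes[a]$ for $a\in R$. This is a homomorphism $R\to R_1^\times$. It extends $E$, since $1\otimes[d]=E(d)\otimes1$ for $d\in D$. So $(R_1,R,E_1)$ is a partial E-ring extending the given one. Repeat the construction and take the union of the resulting chain.
\end{proof}

\begin{prop}\label{criterion}
The term $q$ vanishes at every solution in every E-ring if and only if $q^*=0$ in $A_{L_\infty}$.
\end{prop}

\begin{proof}
If $q^*=0$ in $A_{L_\infty}$, apply Proposition \ref{necessary} and Lemma \ref{translate}.

For the converse, let $D$ be the additive subgroup of $A_{L_\infty}$ generated by the $z_i$. Since $L_\infty$ is closed, $m\cdot z=0$ implies $m\in L_\infty$, and hence $w^m=1$. Therefore
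\[ E(m\cdot z)=w^m \]
is a well-defined partial exponential on $D$. Embed $A_{L_\infty}$ in an E-ring by Lemma \ref{extend}. By Lemma \ref{translate}, the image of $\bar x$ is a solution at which $q$ takes the value $q^*$.
\end{proof}

\section{Computing $L_\infty$}

We need the following degree bounds. The first is the classical bound of Hermann, and the second is due to Aschenbrenner. Both can be found in \cite{Asch}.

\begin{fact}\label{bounds}
Let $f,f_1,\dots,f_l\in\Z[Y_1,\dots,Y_N]$ have degree at most $d\geq1$ and coefficients of absolute value at most $2^h$.
\begin{enumerate}
\item If $f=\sum g_if_i$ is solvable over $\Q[Y]$, it is solvable with $\deg g_i\leq(2d)^{2^N}$.
\item If it is solvable over $\Z[Y]$, it is solvable with $\deg g_i\leq(2d)^{2^{O(N^2)}}(h+1)$.
\end{enumerate}
\end{fact}

In particular, ideal membership in $\Z[Y]$ can be decided in elementary time by solving a linear system over $\Z$. We represent each lattice by its basis in Hermite normal form, written in binary.

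\begin{lemma}\label{step}
The lattice $L'$ can be computed from $L$ and the given terms in elementary time.
\end{lemma}

\begin{proof}
Adding variables for the inverses of the $w_i$, write $A_L=\Z[Y]/I$. Let
\[ U=\{m\in\Q^n:m\cdot z\in I\,\Q[Y]\}. \]
By Fact \ref{bounds}(1), $U$ is a projection of the solution space of a homogeneous linear system of elementary size. The unknowns of that system are $m$ and the coefficients of the $g_i$.

We can therefore compute a basis of $M=U\cap\Z^n$ and, for each basis vector $m$, an expression for $m\cdot z$ as an element of $I\,\Q[Y]$. Let $b\geq1$ be a common denominator of these expressions. Then
\[ bM\subseteq L'\subseteq M. \]
There are at most $b^n$ cosets of $bM$ in $M$. For one representative $m$ of each, test whether $m\cdot z\in I$, using Fact \ref{bounds}(2). The successful representatives generate $L'$ together with $bM$.
\end{proof}

The chain $(L_j)$ may increase many times without gaining rank. Such steps do not add to the height of the tower in the running time.

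\begin{prop}\label{upper}
The condition in Proposition \ref{criterion} can be decided in time $\tow(O(s))$.
\end{prop}

\begin{proof}
Compute $L_0,L_1,\dots$ until two consecutive lattices agree. Divide the computation into phases according to the rank of the current lattice. There are at most $n+1\leq s+1$ phases.

Suppose a phase begins with a lattice $L$, and let $\sigma$ be $s$ plus the length of its description. Every lattice of this phase lies between $L$ and $\Q L\cap\Z^n$. It is therefore generated by the basis of $L$ and some integer points in the parallelepiped spanned by that basis. Both the number of such lattices and the lengths of their descriptions are elementary in $\sigma$. By Lemma \ref{step}, the whole phase, including the output of the next lattice, takes time at most $g(\sigma)$ for one fixed elementary function $g$.

Iterating this bound $s+1$ times gives $\tow(O(s))$. One further ideal membership test decides whether $q^*=0$ in $A_{L_\infty}$.
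\end{proof}

\begin{remark}
This decides the whole universal theory of E-rings. A system $p_1=\dots=p_r=0$, $q_1\neq0,\dots,q_l\neq0$ is satisfiable exactly when each $q_i$ is nonzero in the E-ring presented by the $p_j$.
\end{remark}

\section{Hardness of the Word Problem}

A \emph{counter machine} has finitely many states and finitely many counters with values in $\N$. The halting state has no instruction. Every other state $\alpha$ has exactly one instruction, of one of two kinds:
\begin{itemize}
\item increase counter $i$ and go to $\beta$;
\item if counter $i$ is positive, decrease it and go to $\beta$; otherwise go to $\gamma$.
\end{itemize}
The machine \emph{accepts within $N$} if, from the starting state with all counters zero, it reaches the halting state with all counters zero, and no counter exceeds $N$ on the way.

Given a machine and $k$ in unary, it is \Tower-hard to decide whether it accepts within $N=\tow(k)$; see \cite{Schmitz}. Indeed, a Turing machine running for time $T$ is simulated by a counter machine whose counters stay below $2^{O(T)}$.

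We encode bounded counters by binomials, following Mayr and Meyer \cite{MM}. Take a variable $u_\alpha$ for each state and variables $x_i,y_i$ for each counter. Let $J\subseteq\F_2[u,x,y]$ be generated by
\begin{equation}\label{inc}
u_\alpha y_i-u_\beta x_i
\end{equation}
for the instructions of the first kind, and by
\begin{equation}\label{dec}
u_\alpha x_i-u_\beta y_i,\qquad (u_\alpha-u_\gamma)y_i^N
\end{equation}
for those of the second kind. Put
\[ G=(u_{\rm start}-u_{\rm halt})\prod_i y_i^N. \]

\begin{lemma}\label{machine}
If the machine accepts within $N$, then $G\in J$. Otherwise $G\notin J+(y_i^{N+1}:i)$.
\end{lemma}

\begin{proof}
Grade the polynomial ring by total degree in the $u_\alpha$ and by degree in each pair $(x_i,y_i)$. Both ideals are homogeneous, and they agree in the multidegree $(1;N,\dots,N)$ of $G$.

The monomials of this multidegree are $u_\alpha\prod x_i^{c_i}y_i^{N-c_i}$ with $0\leq c_i\leq N$. They correspond to the configurations with counters at most $N$. By \eqref{inc} and \eqref{dec}, the part of $J$ of this multidegree is spanned by the differences of two such configurations that are one machine step apart. So $G\in J$ exactly when the initial and final configurations lie in the same component of the undirected graph of steps.

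Every configuration has at most one successor, and the final one has none. Thus, across any edge, either both ends lead to the final configuration or neither does. Its component therefore consists exactly of the configurations that lead to it.
\end{proof}

It remains to express $y_i^N$ by a short term. Exponentiation produces large powers only of units, and $y_i$ must not be a unit. In characteristic $2$ we can use $(1+y_i)^N-1$ instead. To compute $N$, however, we want a ring in which $2$ is invertible. An idempotent lets us have both, since $E$ need not respect a decomposition into a product.

\begin{prop}\label{lower}
The problem in Theorem \ref{rings} is \Tower-hard.
\end{prop}

\begin{proof}
Add variables $e,a$, and a variable $b_i$ for each counter. Write $f=1-e$, and define terms
\[ \tau_0=e,\qquad \tau_{j+1}=e\,E(\tau_ja),\qquad Y_i=E(\tau_kb_i)-1. \]
Impose the equations
\begin{equation}\label{control}
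e^2=e,\qquad 2f=0,\qquad e\,E(ea)=2e,\qquad f\,E(eb_i)=f(1+y_i).
\end{equation}
Also impose $f\widetilde H=0$ for each generator $H$ in \eqref{inc} and \eqref{dec}. Here $\widetilde H$ is obtained by replacing the displayed factor $y_i^N$, where present, by $Y_i$. Finally, let
\[ q=f\,(u_{\rm start}-u_{\rm halt})\prod_iY_i. \]
These terms have length polynomial in $k$ and the size of the machine.

Suppose that \eqref{control} holds in an E-ring $R$. We claim that $\tau_j=\tow(j)e$. This is true for $j=0$, and if it is true for $j$ then
\[ \tau_{j+1}=e\,E(ea)^{\tow(j)}=(e\,E(ea))^{\tow(j)}=2^{\tow(j)}e. \]
Since $N$ is a power of $2$ and $2f=0$, we obtain
\begin{equation}\label{frob}
fY_i=f\big(E(eb_i)^N-1\big)=f\big((1+y_i)^N-1\big)=fy_i^N.
\end{equation}
Consider the homomorphism from $\F_2[u,x,y]$ to the ring $fR$, with identity $f$, that sends each variable to $f$ times its value. By \eqref{frob}, the equations $f\widetilde H=0$ say exactly that it kills $J$, and it sends $G$ to $q$. Thus, if the machine accepts within $N$, our equations imply $q=0$.

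Suppose that the machine does not accept within $N$. Let
\[ B=\F_2[u,x,y]\big/\big(J+(y_i^{N+1}:i)\big),\qquad R_0=\Q[a,\bar b]\times B. \]
Interpret $e$ as $(1,0)$. Interpret $a,b_i$ in the first factor and $u_\alpha,x_i,y_i$ in the second, with zero in the other coordinate. The elements $a,b_i$ freely generate an additive subgroup of $R_0$, and each $1+y_i$ is a unit of $B$. So
\[ E(a)=(2,1),\qquad E(b_i)=(1,1+y_i) \]
defines a partial exponential. Embed $R_0$ in an E-ring by Lemma \ref{extend}. The equations \eqref{control} hold there, and by \eqref{frob} so do the equations $f\widetilde H=0$. But $q=(0,G)$, which is nonzero by Lemma \ref{machine}.
\end{proof}

Propositions \ref{criterion}, \ref{upper} and \ref{lower} prove Theorem \ref{rings}.

\section{Solvability in Fields}

All fields in this section have characteristic $0$. Over a field, different components of the polynomial system may force different linear relations, so the algorithm has to branch.

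Fix a system as in Theorem \ref{fields}. Replace each inequation $q\neq0$ by an equation $qv-1=0$ with a new variable $v$. Call the resulting equations $p_1=\dots=p_r=0$. Define $t_i$ and $t^*$ as in Section \ref{construct}, so that $t^*$ is now a differential polynomial. For a lattice $L$, let $\Sigma_L$ be the finite algebraic differential system
\begin{gather*}
p_j^*=0,\qquad z_i=t_i^*,\qquad w_i\widehat w_i=1,\qquad \delta_lw_i=w_i\delta_lz_i,\\
m\cdot z=0,\qquad w^m=1\qquad(m\text{ in a basis of }L),
\end{gather*}
where negative powers of $w_i$ are written using $\widehat w_i$. Let $Y$ be the list of all the unknowns. For a prime differential ideal $P\subseteq\Q\{Y\}$, put
\[ L(P)=\{m\in\Z^n:m\cdot z\in P\}. \]
This lattice is \emph{saturated}: $\Z^n/L(P)$ is torsion free.

We use the following classical results of Ritt, Rosenfeld and Kolchin; see \cite[Ch.~III, \S8 and Ch.~IV, \S9]{Kolchin}.

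\begin{fact}\label{ritt}
Given a finite set $\Sigma\subseteq\Q\{Y\}$, one can compute characteristic sets of finitely many prime differential ideals whose intersection is the radical differential ideal generated by $\Sigma$.

Let $\mathcal A$ be a characteristic set of a prime differential ideal $P$, and let $H$ be the product of its initials and separants. A polynomial that is partially reduced with respect to $\mathcal A$ lies in $P$ if and only if it lies in the ordinary ideal $(\mathcal A):H^\infty$.
\end{fact}

The list of primes may be empty or redundant; we do not need minimal primes. Each $m\cdot z$ is partially reduced, since it contains no proper derivatives. So $L(P)$ is computable by linear algebra from a Gr\"obner basis of $(\mathcal A):H^\infty$, taken in the finitely many variables involved. When $k=0$, only ordinary prime decomposition is needed.

The next lemma is a differential version of the additive freeness criterion of \cite{HK}.

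\begin{lemma}\label{realize}
If a prime differential ideal $P$ contains $\Sigma_L$ and $L(P)=L$, then the given system has a solution in an E-field with $k$ derivations.
\end{lemma}

\begin{proof}
Embed $\Q\{Y\}/P$ in a differentially closed field $\Omega$ (an algebraically closed field if $k=0$). Its field of constants $C$ is algebraically closed, so $C^\times$ is divisible. Consider the group
\[ \Gamma=\{(a,b)\in\Omega\times\Omega^\times:\delta_lb=b\,\delta_la\text{ for all }l\}. \]
For $a\in\Omega$, the rules $\delta_lT=T\delta_la$ define commuting derivations on $\Omega(T)$. As $\Omega$ is existentially closed, the projection $\Gamma\to\Omega$ is onto. Its kernel is the divisible group $C^\times$, so it splits. Let $a\mapsto(a,E_0(a))$ be a homomorphic section.

Let $D\subseteq\Omega$ be the group generated by the $z_i$. Since $L(P)=L$, the rule $m\cdot z\mapsto w^m$ is well defined on $D$, and its graph lies in $\Gamma$. Hence
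\[ \chi(m\cdot z)=w^m/E_0(m\cdot z) \]
is a homomorphism $D\to C^\times$. By divisibility it extends to $\Omega$. Then $E=\chi E_0$ makes $\Omega$ an E-field with $k$ derivations, and $E(z_i)=w_i$. The induction in Lemma \ref{translate} shows that the image of $\bar x$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
We build a tree of saturated lattices with root $0$. At a node $L$, apply Fact \ref{ritt} to $\Sigma_L$, obtaining primes $P_1,\dots,P_c$. Each $L(P_i)$ contains $L$. If one of them equals $L$, answer yes. Otherwise make $L(P_1),\dots,L(P_c)$ the children of $L$.

A saturated lattice has smaller rank than any lattice properly containing it. So the tree has depth at most $n$, and it is finite. If it is exhausted without the answer yes, answer no.

The answer yes is correct by Lemma \ref{realize}. Conversely, suppose that $\bar a$ is a solution in some E-field with $k$ derivations, and let
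\[ M=\Big\{m\in\Z^n:\sum m_it_i(\bar a)=0\Big\}. \]
If a node $L$ is contained in $M$, then $\bar a$ gives a zero of $\Sigma_L$. That zero is a zero of one of the $P_i$, and then $L(P_i)\subseteq M$. So at every such node the algorithm either answers yes or creates a child contained in $M$. The root is contained in $M$ and the tree is finite, so the algorithm answers yes.
\end{proof}

\begin{remark}
When $k=0$ we can take $\Omega=\C$ in Lemma \ref{realize}. The algorithm then decides whether the system is solvable in $\C$ for \emph{some} homomorphism $\C\to\C^\times$, not required to be continuous. The proof of Proposition \ref{lower} uses zero divisors, and we do not determine the complexity of the problem for fields.
\end{remark}

We end with two consequences. The first shows that finiteness of the presentation is essential in Theorem \ref{rings}, and that Higman's embedding theorem fails for E-rings.

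\begin{cor}
There is a recursively presented E-ring on one generator which has an unsolvable word problem and embeds in no finitely presented E-ring.
\end{cor}

\begin{proof}
Let $S\subseteq\N$ be recursively enumerable and not recursive. Let $R$ be generated by $x$ subject to $E(x^j)=1$ for $j\in S$. The ring $\Z[x]$ has an exponential with $E(x^j)=1$ for $j\in S$ and $E(x^j)=-1$ otherwise. Hence $E(x^j)=1$ in $R$ exactly when $j\in S$. An embedding of $R$ in a finitely presented E-ring would make $S$ recursive, by Theorem \ref{rings}.
\end{proof}

The second follows by Robinson's method of finite forcing.

\begin{cor}
There is a computable existentially closed E-field of characteristic $0$ in which solvability of finite systems of exponential equations and inequations, with arbitrary coefficients from the field, is decidable.
\end{cor}

\begin{proof}
Add constants $c_0,c_1,\dots$ to the language and list its existential sentences effectively. We build an increasing sequence of finite sets of quantifier-free sentences, each satisfiable in an E-field of characteristic $0$. At stage $j$, use Theorem \ref{fields} to test whether the $j$th sentence is consistent with the current set. If it is, accept it and add an instance of it with new constants as witnesses. Otherwise reject it.

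By compactness the union of these sets has a model. The sentences asserting that a given term in the constants has a value are all accepted. So are the sentences $\exists y\,(c_i=0\lor c_iy=1)$. Hence the constants form an E-subfield $K$ of that model.

An accepted sentence is true in $K$. A rejected sentence is false in every E-field extending $K$. So $K$ is existentially closed, and we decide an existential sentence over $K$ by running the construction until that sentence is considered. In particular, equality and the operations of $K$ are computable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asch} M. Aschenbrenner, \emph{Ideal membership in polynomial rings over the integers}, J. Amer. Math. Soc. 17 (2004), 407--441.

\bibitem{DFT} P. D'Aquino, A. Fornasiero and G. Terzo, \emph{E-ideals in exponential polynomial rings}, arXiv preprint, 2022.

\bibitem{vdD} L. van den Dries, \emph{Exponential rings, exponential polynomials and exponential functions}, Pacific J. Math. 113 (1984), 51--66.

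\bibitem{HK} L. Haykazyan and J. Kirby, \emph{Existentially closed exponential fields}, Israel J. Math. 241 (2021), 89--117.

\bibitem{Kirby} J. Kirby, \emph{Finitely presented exponential fields}, Algebra Number Theory 7 (2013), 943--980.

\bibitem{KMO} J. Kirby, A. Macintyre and A. Onshuus, \emph{The algebraic numbers definable in various exponential fields}, J. Inst. Math. Jussieu 11 (2012), 825--834.

\bibitem{Kolchin} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{Mac} A. Macintyre, \emph{Schanuel's conjecture and free exponential rings}, Ann. Pure Appl. Logic 51 (1991), 241--246.

\bibitem{MM} E. W. Mayr and A. R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. 46 (1982), 305--329.

\bibitem{Rich} D. Richardson, \emph{How to recognize zero}, J. Symbolic Comput. 24 (1997), 627--645.

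\bibitem{Schmitz} S. Schmitz, \emph{Complexity hierarchies beyond elementary}, ACM Trans. Comput. Theory 8 (2016), Article 3.

\bibitem{Shkop} A. C. Shkop, \emph{Henson and Rubel's theorem for Zilber's pseudoexponentiation}, arXiv:0903.1442.

\end{thebibliography}

\end{document}
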